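# A Short Proof of Exel's Spectral Theorem for Integrable Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that an action of a locally compact abelian group on a $C^*$-algebra is the dual action of a Fell bundle exactly when the algebra has a dense, self-adjoint, relatively continuous set of integrable elements. We give a short proof of this result, and of its version for sets that are not dense. A change of variables supplies the topology of the bundle, and Plancherel's theorem supplies both the injectivity of the resulting map and the converse implication.

**Contents**

1. Introduction
2. Preliminaries
3. The Fourier transform
4. Relative continuity
5. Dual actions
6. Spectral theory
7. Classical dynamical systems

## 1. Introduction

Let $\alpha$ be a strongly continuous action of a locally compact abelian group $G$ on a $C^*$-algebra $A$. When $G$ is compact, the eigenspaces of $\alpha$ form a Fell bundle $\mathcal B$ over the dual group $\widehat G$, and $(A,\alpha)$ is isomorphic to $C^*(\mathcal B)$ with its dual action. When $G$ is not compact, $A$ may contain no eigenvectors at all. An integrable element $a\in A$ nevertheless has Fourier coefficients
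$$E_x(a)=\int_G\langle x,t\rangle\,\alpha_t(a)\,dt,\qquad x\in\widehat G,$$
which lie in the eigenspaces of the multiplier algebra $M(A)$.

Exel's spectral theorem [E2: 11.14] says that the coefficients of a self-adjoint, *relatively continuous* set $\mathcal W$ generate a Fell bundle whose cross-sectional algebra is the invariant $C^*$-subalgebra generated by $\mathcal W$. Together with a converse, it characterizes dual actions [E2: 11.15]. We prove both statements, with no added hypotheses, as Theorem 6.2 and Corollary 6.3. Section 7 recovers the application to proper actions [E2: 12.5]. The results of [E2] on Morita–Rieffel equivalence are neither used nor discussed here.

The original proof first enlarges $\mathcal W$ to a spectrally invariant hull, and shows by induction that the hull is still relatively continuous. It then builds the bundle and a map $\kappa\colon C^*(\mathcal B)\to A$, whose range is found by operator-valued Fourier inversion. For injectivity it appeals to a separate paper on regular representations [E3: 3.6], and this step also needs the equality of the full and reduced cross-sectional algebras. The converse rests on the integrability theorem [E1: 5.5] and on the crossed product criterion [E2: 7.5].

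Later, Meyer [M] showed that relative continuity cannot be omitted. Buss and Meyer [BM] refined the theorem to an equivalence of categories, using the results of [E2] to construct the bundle. Buss [B] simplified the proof of [E1: 5.5], and extended it to coactions, by means of the Plancherel weight.

Our proof rests on two observations. The first concerns a product $E_{x_1}(a_1)\cdots E_{x_n}(a_n)$ with $x_1\cdots x_n=e$. If the partial products $x_1\cdots x_k$ are taken as variables, each variable occurs in just two adjacent factors, and relative continuity is exactly what makes the product norm continuous. The $C^*$-identity then yields all the continuity axioms of the bundle.

The second is that Plancherel's theorem, in any representation $\pi$ of a Fell bundle with dual action $\beta$, reads
$$\int_G\|\pi(\beta_t(f))\xi\|^2\,dt=\big\langle\pi\big((f^*f)(e)\big)\xi,\xi\big\rangle .$$
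The right side involves only the unit fiber. Comparing two representations therefore proves that $\kappa$ is injective on the full algebra $C^*(\mathcal B)$. The same formula shows that dual actions are integrable. We thus need no hulls, regular representations, amenability, crossed products or weights.

The bundle and the map $\kappa$ are Exel's, as is the use of the $C^*$-identity to prove continuity of the norm [E2: 11.4]. Our injectivity argument imitates the familiar averaging proof for compact groups. Deducing strict convergence from monotone weak convergence is a standard device in the theory of weights (see [KV], [R]), and our integrability argument is an elementary relative of the one in [B].

## 2. Preliminaries

We fix $(A,G,\alpha)$ as above and write $\Gamma=\widehat G$. Both groups are written multiplicatively, with Haar measures normalized so that Plancherel's theorem holds. No countability assumption is made. Let $\mathcal K$ be the family of relatively compact Borel subsets of $G$, directed by inclusion. For $g\in L_1(G)$ put $\alpha_g(a)=\int_G g(t)\alpha_t(a)\,dt$.

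**2.1. Definition.** An element $a\in A$ is *$\alpha$-integrable* if the net $\big(\int_K\alpha_t(a)\,dt\big)_{K\in\mathcal K}$ converges strictly in $M(A)$. Its *Fourier coefficients* are the strict limits
$$E_x(a)=\lim_K\int_K\langle x,t\rangle\,\alpha_t(a)\,dt,\qquad x\in\Gamma,$$
which exist by 3.1 below. For $\alpha$-integrable $a,b$ put
$$\delta_{a,b}(z)=\sup_{x,y\in\Gamma}\|E_{xz}(a)E_y(b)-E_x(a)E_{zy}(b)\|.$$
A set $\mathcal W$ of $\alpha$-integrable elements is *relatively continuous* if $\delta_{a,b}(z)\to0$ as $z\to e$, for all $a,b\in\mathcal W$.

These are the notions of [E2]. We write $\operatorname{Alg}(\mathcal W,\alpha)$ for the smallest $\alpha$-invariant $C^*$-subalgebra of $A$ containing $\mathcal W$.

A *Fell bundle* $\mathcal B=\{B_x\}_{x\in\Gamma}$ is a Banach bundle, with continuous norm, carrying a continuous multiplication $B_x\times B_y\to B_{xy}$ and a continuous involution $B_x\to B_{x^{-1}}$. These obey the usual algebraic rules, together with $\|bc\|\le\|b\|\|c\|$, $\|b^*b\|=\|b\|^2$ and $b^*b\ge0$. The compactly supported continuous sections form a $*$-algebra $C_c(\mathcal B)$ under
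$$(fg)(x)=\int_\Gamma f(y)g(y^{-1}x)\,dy,\qquad f^*(x)=f(x^{-1})^* .$$
Its $L_1$-completion is $L_1(\mathcal B)$, whose enveloping $C^*$-algebra is $C^*(\mathcal B)$. The *dual action* of $G$ on $C^*(\mathcal B)$ is given by $\beta_t(f)(x)=\overline{\langle x,t\rangle}f(x)$.

We use three textbook facts about bundles, all of which also underlie [E2].

**(F1)** [FD: II.13.18] Let $\{B_x\}_{x\in\Gamma}$ be Banach spaces and $\mathcal S$ a linear space of sections. Suppose that $x\mapsto\|s(x)\|$ is continuous for each $s\in\mathcal S$, and that $\{s(x):s\in\mathcal S\}$ is dense in $B_x$ for each $x$. Then the disjoint union of the $B_x$ has a unique Banach bundle topology making every $s\in\mathcal S$ continuous.

**(F2)** [FD: II.13.12] In a Banach bundle, let $b_i\in B_{x_i}$ and $b\in B_x$, with $x_i\to x$. Suppose that for each $\varepsilon>0$ there is a net $c_i\in B_{x_i}$ converging to some $c\in B_x$, with $\|b-c\|<\varepsilon$ and eventually $\|b_i-c_i\|<\varepsilon$. Then $b_i\to b$.

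**(F3)** [FD: VIII.11–13, VIII.17.2] A *representation* of a Fell bundle $\mathcal B$ on a Hilbert space $H$ is a map $\pi\colon\mathcal B\to B(H)$ that is linear on fibers, multiplicative, $*$-preserving, and continuous for the strong operator topology. The formula $\pi(f)\xi=\int_\Gamma\pi(f(x))\xi\,dx$, for $f\in C_c(\mathcal B)$, then defines a representation of $C^*(\mathcal B)$. Every nondegenerate representation of $C^*(\mathcal B)$ arises in this way.

From harmonic analysis we need only Plancherel's theorem and the Fourier inversion formula for scalar functions.

## 3. The Fourier transform

For $\varphi\in C_c(\Gamma)$ let $\check\varphi(t)=\int_\Gamma\langle x,t\rangle\varphi(x)\,dx$, and set
$$\mathcal J=\{\varphi\in C_c(\Gamma):\check\varphi\in L_1(G)\}.$$
This is a translation-invariant linear space. The two lemmas of this section are essentially known (compare [E2: Section 6]), and we include their proofs.

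**3.1. Lemma.** *Let $a$ be $\alpha$-integrable.*

*(i) Each $E_x(a)$ exists, and $x\mapsto E_x(a)$ is bounded and strictly continuous.*

*(ii) $E_x(a)^*=E_{x^{-1}}(a^*)$ and $\alpha_t(E_x(a))=\overline{\langle x,t\rangle}E_x(a)$.*

*(iii) $\int_\Gamma\varphi(x)E_x(a)b\,dx=\alpha_{\check\varphi}(a)b$ for all $\varphi\in\mathcal J$ and $b\in A$.*

*Proof.* Fix $b\in A$ and let $f(t)$ be either $\alpha_t(a)b$ or $b\alpha_t(a)$. Given $\varepsilon>0$, the Cauchy criterion provides $K_0\in\mathcal K$ such that $\|\int_Lf\|\le\varepsilon$ for all $L\in\mathcal K$ disjoint from $K_0$.

Let $\omega$ be a functional on $A$ of norm at most one. Splitting such an $L$ according to the sign of $\operatorname{Re}\omega(f)$ gives $\int_L|\operatorname{Re}\omega(f)|\le2\varepsilon$, and likewise for the imaginary part. So $\int_L|\omega(f)|\le4\varepsilon$, and hence
$$\Big\|\int_L\langle x,t\rangle f(t)\,dt\Big\|\le4\varepsilon\qquad\text{for all }x\in\Gamma .$$
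The bounded continuous functions $F_K(x)=\int_K\langle x,t\rangle f(t)\,dt$ therefore converge uniformly on $\Gamma$. With the uniform boundedness principle, this gives (i).

Part (ii) follows by taking adjoints in the defining net, and by translating $K$. For (iii), pass to the limit in the Fubini identity $\int_\Gamma\varphi(x)F_K(x)\,dx=\int_K\check\varphi(t)f(t)\,dt$. $\square$

**3.2. Lemma.** *$\mathcal J$ is dense in $L_1(\Gamma)$, and $\{\check\varphi:\varphi\in\mathcal J\}$ is dense in $L_1(G)$.*

*Proof.* By Plancherel's theorem, the functions $\check\varphi$ with $\varphi\in C_c(\Gamma)$ form a dense subspace of $L_2(G)$. Every $L_1$-function is a product of two $L_2$-functions, so the products $\check\varphi\check\psi=(\varphi*\psi)^\vee$, with $\varphi,\psi\in C_c(\Gamma)$, form a dense subset of $L_1(G)$. In particular $\mathcal J$ contains all these convolutions $\varphi*\psi$, and they are dense in $L_1(\Gamma)$. $\square$

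## 4. Relative continuity

In this section $\mathcal W=\mathcal W^*$ is a relatively continuous set of $\alpha$-integrable elements.

**4.1. Definition.** Let $T$ be a topological space and $d\colon T\to\Gamma$ a continuous map. A *monomial of degree $d$* is a function $T\to M(A)$ of the form
$$\tau\mapsto E_{u_1(\tau)}(a_1)\cdots E_{u_n(\tau)}(a_n),$$
where $n\ge1$, $a_k\in\mathcal W$, and the $u_k\colon T\to\Gamma$ are continuous with $u_1\cdots u_n=d$. A *polynomial of degree $d$* is a linear combination of monomials of degree $d$.

Degrees multiply when polynomials are multiplied. By 3.1(ii), the adjoint of a polynomial of degree $d$ is a polynomial of degree $\tau\mapsto d(\tau)^{-1}$. Relative continuity enters the construction only through the next lemma.

**4.2. Lemma.** *For every polynomial $p$, the function $\tau\mapsto\|p(\tau)\|$ is continuous.*

*Proof.* We have $\|p(\tau)\|^2=\|p(\tau)^*p(\tau)\|$, and $p^*p$ has constant degree $e$. So it suffices to show that a monomial of degree $e$ is continuous for the norm of $M(A)$. If $n=1$ it is constant. Otherwise, in the variables $z_k=u_1(\tau)\cdots u_k(\tau)$, it equals
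$$F(z_1,\dots,z_{n-1})=E_{z_1}(a_1)\,E_{z_1^{-1}z_2}(a_2)\cdots E_{z_{n-1}^{-1}}(a_n).$$
Replacing $z_k$ by $z_kw$ affects only two adjacent factors. It turns a product of the form $E_x(a_k)E_{wy}(a_{k+1})$ into $E_{xw}(a_k)E_y(a_{k+1})$. Let $N$ bound the norms of all Fourier coefficients of $a_1,\dots,a_n$. Changing one variable at a time, we get
$$\|F(z_1w_1,\dots,z_{n-1}w_{n-1})-F(z_1,\dots,z_{n-1})\|\le N^{n-2}\sum_{k=1}^{n-1}\delta_{a_k,a_{k+1}}(w_k).$$
The right side tends to zero as the $w_k$ tend to $e$. $\square$

For $x\in\Gamma$, let $B_x\subseteq M(A)$ be the closure of
$$B_x^0=\operatorname{span}\{E_{x_1}(a_1)\cdots E_{x_n}(a_n):\ n\ge1,\ a_k\in\mathcal W,\ x_1\cdots x_n=x\}.$$
Clearly $B_xB_y\subseteq B_{xy}$. By 3.1(ii), $B_x^*=B_{x^{-1}}$ and $\alpha_t$ acts on $B_x$ as the scalar $\overline{\langle x,t\rangle}$.

Call a section *elementary* if it has the form
$$s(x)=E_{xy_1}(a_1)E_{y_2}(a_2)\cdots E_{y_n}(a_n),$$
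with $a_k\in\mathcal W$ and constants $y_k\in\Gamma$ whose product is $e$. Let $\mathcal S$ be the linear span of the elementary sections. Its members are bounded, strictly continuous polynomials on $\Gamma$ whose degree is the identity map. Moreover $\{s(x):s\in\mathcal S\}=B_x^0$ for each $x$, as one sees by taking $y_1=x^{-1}x_1$ and $y_k=x_k$ for $k>1$.

**4.3. Proposition.** *The disjoint union $\mathcal B$ of the $B_x$ is a Fell bundle, for a topology in which every $s\in\mathcal S$ is continuous. The fiberwise inclusion $\mathcal B\to M(A)$ is continuous for the strict topology of $M(A)$.*

*Proof.* By 4.2 and (F1), $\mathcal S$ determines a Banach bundle topology on $\mathcal B$.

We claim that every polynomial $p$ of degree $d$ is continuous as a map $\tau\mapsto p(\tau)\in B_{d(\tau)}$ into $\mathcal B$. Let $\tau_i\to\tau$, and choose $s\in\mathcal S$ with $s(d(\tau))=p(\tau)$. The polynomial $p-s\circ d$ vanishes at $\tau$, so $\|p(\tau_i)-s(d(\tau_i))\|\to0$ by 4.2. Now (F2) gives $p(\tau_i)\to p(\tau)$, as claimed.

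Next let $b_i\to b$ and $c_i\to c$ in $\mathcal B$, lying over $x_i\to x$ and $y_i\to y$. Given $0<\varepsilon<1$, choose $r,s\in\mathcal S$ with $\|b-r(x)\|<\varepsilon$ and $\|c-s(y)\|<\varepsilon$. Eventually $\|b_i-r(x_i)\|<\varepsilon$ and $\|c_i-s(y_i)\|<\varepsilon$. Hence, eventually,
$$\|b_ic_i-r(x_i)s(y_i)\|<(\|b\|+\|c\|+2)\,\varepsilon,$$
and the same bound holds for $\|bc-r(x)s(y)\|$. The claim, applied on $\Gamma\times\Gamma$, gives $r(x_i)s(y_i)\to r(x)s(y)$. Thus $b_ic_i\to bc$ by (F2).

In the same way, the claim gives $r(x_i)^*\to r(x)^*$, and so $b_i^*\to b^*$. Since $r$ is strictly continuous, we also have $\limsup\|(b_i-b)a\|\le2\varepsilon\|a\|$ for $a\in A$, and likewise on the other side. So $b_i\to b$ strictly.

The remaining axioms are inherited from $M(A)$, of which $B_e$ is a $C^*$-subalgebra. $\square$

## 5. Dual actions

In this section $\mathcal B$ is an arbitrary Fell bundle over $\Gamma$.

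**5.1. Lemma.** *If $\pi$ is a representation of $\mathcal B$ on $H$, then for all $f\in C_c(\mathcal B)$ and $\xi\in H$,*
$$\int_G\|\pi(\beta_t(f))\xi\|^2\,dt=\big\langle\pi\big((f^*f)(e)\big)\xi,\xi\big\rangle .$$

*Proof.* The function $t\mapsto\pi(\beta_t(f))\xi$ is the Fourier transform of $x\mapsto\pi(f(x))\xi$. The latter belongs to $C_c(\Gamma,H)$, so its values lie in a separable closed subspace. Apply Plancherel's theorem to its coordinates in an orthonormal basis of that subspace. The left side becomes $\int_\Gamma\|\pi(f(x))\xi\|^2dx$. This equals the right side, because $(f^*f)(e)=\int_\Gamma f(x)^*f(x)\,dx$. $\square$

The first consequence is a criterion for faithfulness.

**5.2. Proposition.** *Let $\kappa$ be a representation of $\mathcal B$ that is injective on $B_e$. Suppose that $\|\kappa(\beta_t(h))\|=\|\kappa(h)\|$ for all $h\in C_c(\mathcal B)$ and $t\in G$. Then $\kappa$ is faithful on $C^*(\mathcal B)$.*

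*Proof.* For $f\in C_c(\mathcal B)$ put $\|f\|_2=\|(f^*f)(e)\|^{1/2}$. Since $\kappa$ is isometric on $B_e$, Lemma 5.1 gives
$$\|f\|_2^2=\sup_{\|\xi\|\le1}\int_G\|\kappa(\beta_t(f))\xi\|^2\,dt .$$
With the hypothesis on $\kappa$, this yields $\|hf\|_2\le\|\kappa(h)\|\,\|f\|_2$ for $h\in C_c(\mathcal B)$.

Now let $\pi$ be a faithful nondegenerate representation of $C^*(\mathcal B)$, and let $\eta$ be a unit vector in its space. By (F3) and 5.1,
$$\int_G\|\pi(\beta_t(hf))\eta\|^2\,dt\le\|hf\|_2^2\le\|\kappa(h)\|^2\,\|f\|_2^2 .$$
By Fatou's lemma, the inequality between the outer terms extends to all $h\in C^*(\mathcal B)$. If $\kappa(h)=0$, the integrand is continuous and has integral zero, so it vanishes at $t=e$. Thus $hf=0$ for every $f\in C_c(\mathcal B)$, and hence $h=0$. $\square$

The second consequence is the converse to the spectral theorem.

**5.3. Proposition.** *The space $\mathcal W=\operatorname{span}\{f^*f:f\in C_c(\mathcal B)\}$ is a dense, self-adjoint, relatively continuous set of $\beta$-integrable elements of $C^*(\mathcal B)$.*

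*Proof.* The space $\mathcal W$ is self-adjoint. By polarization it contains all products of two elements of $C_c(\mathcal B)$, so it is dense. Identify $C^*(\mathcal B)$ with its image under the universal representation $\pi$, in which every positive functional is a vector functional. By (F3), $\pi$ comes from a representation of $\mathcal B$.

Let $p=f^*f$ and $P=\pi(p(e))$. For $g\in C_c(\mathcal B)$, the product $Pg$ is given by the section $x\mapsto p(e)g(x)$. Since $P$ is self-adjoint, it is therefore a multiplier of $C^*(\mathcal B)$. By 5.1, the positive elements $S_K=\int_K\beta_t(p)\,dt$ increase weakly to $P$.

Fix $c\in C^*(\mathcal B)$. The elements $c^*(P-S_K)c$ of $C^*(\mathcal B)$ define continuous functions on the weak$^*$ compact set of positive functionals of norm at most one. These functions decrease pointwise to zero, and so converge uniformly by Dini's theorem. Hence
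$$\|(P-S_K)c\|^2\le\|P\|\,\|c^*(P-S_K)c\|\longrightarrow0 .$$
Taking adjoints, we conclude that $S_K\to P$ strictly. So $p$ is $\beta$-integrable.

For any vector $\xi$, the function $x\mapsto\langle\pi(p(x))\xi,\xi\rangle$ lies in $C_c(\Gamma)$. Its Fourier transform is $t\mapsto\langle\beta_t(p)\xi,\xi\rangle$, which is integrable by 5.1. Scalar Fourier inversion now gives $E_x(p)=\pi(p(x))$. Integrability and this formula extend by linearity to all $p\in\mathcal W$.

Since $\pi$ is contractive on fibers, for $p,q\in\mathcal W$ we obtain
$$\delta_{p,q}(z)\le\sup_{x,y}\|p(xz)q(y)-p(x)q(zy)\| .$$
The norm on the right is continuous in $(x,y,z)$ and vanishes when $z=e$. For $z$ in a compact neighborhood $V$ of $e$, it also vanishes unless $(x,y)$ lies in the compact set $(\operatorname{supp}p)V^{-1}\times(\operatorname{supp}q)V^{-1}$. By compactness, $\delta_{p,q}(z)\to0$ as $z\to e$. $\square$

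## 6. Spectral theory

It remains to compare the bundle of Section 4 with the given action. We start with the case in which $\mathcal W$ generates $A$.

**6.1. Proposition.** *Let $\mathcal W$ and $\mathcal B$ be as in Section 4, and suppose that $A=\operatorname{Alg}(\mathcal W,\alpha)$. Then $\kappa(f)=\int_\Gamma f(x)\,dx$ defines an isomorphism $\kappa\colon C^*(\mathcal B)\to A$ with $\kappa\circ\beta_t=\alpha_t\circ\kappa$ for all $t\in G$.*

*Proof.* Represent $A$ faithfully and nondegenerately on a Hilbert space $H$, so that $M(A)\subseteq B(H)$. A convergent net in $\mathcal B$ is eventually bounded and converges strictly by 4.3, so it converges strongly. Thus the inclusion $\kappa\colon\mathcal B\to B(H)$ is a representation, and (F3) integrates it to $C^*(\mathcal B)$.

We first check that the sections $\varphi s$, with $\varphi\in\mathcal J$ and $s$ elementary, span a dense subspace of $L_1(\mathcal B)$. Let $f\in C_c(\mathcal B)$ be supported in a relatively compact open set $U$, and let $\varepsilon>0$. Cover $\operatorname{supp}f$ by finitely many open sets $U_j\subseteq U$ on which $\|f-s_j\|<\varepsilon$ for some $s_j\in\mathcal S$. Choose $\varphi_j\ge0$ in $C_c(U_j)$ with $\sum\varphi_j\le1$, and with equality on $\operatorname{supp}f$. Then $\|f-\sum\varphi_js_j\|_1\le\varepsilon|U|$. Since the $s_j$ are bounded, 3.2 lets us replace each $\varphi_j$ by a member of $\mathcal J$ with arbitrarily small further error.

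An elementary section has the form $s(x)=E_{xy}(a)m$, with $a\in\mathcal W$ and $m\in M(A)$. Given $\varphi\in\mathcal J$, put $\psi(x)=\varphi(xy^{-1})$. By 3.1(iii) and nondegeneracy,
$$\kappa(\varphi s)=\Big(\int_\Gamma\psi(x)E_x(a)\,dx\Big)m=\alpha_{\check\psi}(a)\,m\in A. \tag{$*$}$$
Hence $\kappa$ maps $C^*(\mathcal B)$ into $A$.

For $f\in C_c(\mathcal B)$ and $b\in A$ we have $\kappa(f)b=\int_\Gamma f(x)b\,dx$, where the integrand is norm continuous by 4.3. Applying $\alpha_t$ gives
$$\alpha_t(\kappa(f))\,\alpha_t(b)=\int_\Gamma\overline{\langle x,t\rangle}f(x)\,\alpha_t(b)\,dx=\kappa(\beta_t(f))\,\alpha_t(b).$$
So $\kappa$ is covariant. It is injective on $B_e$ by construction, and therefore faithful by 5.2.

The range of $\kappa$ is an invariant $C^*$-subalgebra of $A$. Let $a\in\mathcal W$. By $(*)$ with $s(x)=E_x(a)$, the range contains $\alpha_{\check\varphi}(a)$ for all $\varphi\in\mathcal J$. By 3.2 it contains $\alpha_g(a)$ for all $g\in L_1(G)$. Letting $g$ run through an approximate identity, we see that it contains $a$. Hence the range is $A$. $\square$

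We can now prove the theorem in general.

**6.2. Theorem** (Exel [E2: 11.14])**.** *Let $\alpha$ be a strongly continuous action of a locally compact abelian group $G$ on a $C^*$-algebra $A$. For every self-adjoint, relatively continuous set $\mathcal W\subseteq A$ of $\alpha$-integrable elements, there are a Fell bundle $\mathcal B$ over $\widehat G$ and an isomorphism $C^*(\mathcal B)\cong\operatorname{Alg}(\mathcal W,\alpha)$ that carries the dual action to the restriction of $\alpha$.*

*Proof.* Put $D=\operatorname{Alg}(\mathcal W,\alpha)$. For $a\in\mathcal W$, the integrals $\int_K\langle x,t\rangle\alpha_t(a)\,dt$ lie in $D$. So $a$ is integrable for the restricted action, and its Fourier coefficients in $M(D)$ are the restrictions to $D$ of the multipliers $E_x(a)$. Restriction is linear, multiplicative and contractive, so $\mathcal W$ remains relatively continuous in $D$. Now apply 6.1 to $D$. $\square$

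**6.3. Corollary** (Exel [E2: 11.15])**.** *The action $\alpha$ is equivalent to a dual action if and only if $A$ has a dense, self-adjoint, relatively continuous set of $\alpha$-integrable elements.*

*Proof.* Combine 6.2 and 5.3. $\square$

## 7. Classical dynamical systems

For a proper action on a space, relative continuity can be checked by a direct estimate.

**7.1. Corollary** (Exel [E2: 12.5])**.** *If $G$ acts properly on a locally compact Hausdorff space $X$, then the action $\alpha_t(f)(v)=f(t^{-1}v)$ on $C_0(X)$ is equivalent to a dual action.*

*Proof.* We apply 6.3 to the dense self-adjoint set $C_c(X)$. For $f,h\in C_c(X)$, properness implies that
$$L_{f,h}=\{t\in G:\ t\operatorname{supp}f\cap\operatorname{supp}h\ne\emptyset\}$$
is compact. For each $v\in X$, the function $t\mapsto f(t^{-1}v)$ is supported in a translate of $L_{f,f}$. Hence $\int_G|f(t^{-1}v)|\,dt\le N_f$, where $N_f=\|f\|\,|L_{f,f}|$.

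The net $\int_K\alpha_t(f)\,dt$ is thus bounded, and its product with $h$ is constant once $K\supseteq L_{f,h}$. So it converges strictly, and $f$ is $\alpha$-integrable.

The value of $E_{xz}(f)E_y(h)-E_x(f)E_{zy}(h)$ at $v$ is
$$\int_G\int_G\langle x,t\rangle\langle y,u\rangle\big(\langle z,t\rangle-\langle z,u\rangle\big)f(t^{-1}v)\,h(u^{-1}v)\,dt\,du .$$
The integrand vanishes unless $u^{-1}t\in L_{f,h}$. Therefore
$$\delta_{f,h}(z)\le N_fN_h\sup_{t\in L_{f,h}}|\langle z,t\rangle-1|,$$
which tends to zero as $z\to e$. $\square$
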